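\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{propb}{Proposition B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\bDH}{\mathrm{bar}_{DH}}

\begin{document}

\title{A first moment estimate for Kähler-Einstein metrics on group compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Delcroix's barycenter criterion for the existence of a
Kähler-Einstein metric on a smooth Fano compactification of a connected complex
reductive group. The a priori estimate along the continuity method is reduced to a
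bound on the first moment of the volume form. This bound follows from an integration
by parts against the radial vector field and from an elementary convexity inequality.
The same estimate gives the greatest Ricci lower bound.
\end{abstract}

\section*{Introduction}

By a theorem of Wang and Zhu \cite{WZ04}, a toric Fano manifold is Kähler-Einstein
exactly when its polytope has barycenter zero. Delcroix \cite{Del17} found what this
condition becomes when the torus is replaced by a connected complex reductive group
$G$. Our purpose is to give a simpler proof of his theorem.

A \emph{Fano compactification} of $G$ is a Fano manifold $X$ on which $G\times G$ acts
with a dense open orbit isomorphic to $G$, the action on this orbit being by left and
right translations. The anticanonical bundle of $X$ determines a polytope $P^+$ in the
positive Weyl chamber. Write $\Phi^+$ for the set of positive roots, $2\rho$ for their
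sum, and $\Xi$ for the relative interior of the cone that they span. Let $\bDH(P^+)$ be
the barycenter of $P^+$ for the Duistermaat-Heckman measure $\pi(p)\,dp$, where
$\pi(p)=\prod_{\alpha\in\Phi^+}\ip{\alpha}{p}^2$.

\begin{thma}[Delcroix]
A Fano compactification $X$ of $G$ is Kähler-Einstein if and only if
$\bDH(P^+)\in 2\rho+\Xi$.
\end{thma}

Several proofs are known. The original one follows Wang and Zhu. It attaches a convex
function to each solution along the continuity method, bounds its minimum value and
its growth by means of John's ellipsoid and the Monge-Ampère comparison principle, and
then analyzes a sequence of minimum points going to infinity, with special care near
the walls of the chamber. Delcroix and Hultgren \cite{DH21} simplified this argument
and extended it to horosymmetric manifolds. Their proof, which is the closest to ours,
also proceeds by ruling out the escape of the minimum point. Li, Zhou and Zhu
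\cite{LZZ18} show instead that the K-energy is proper modulo the center of $G$, and the
Ding functional is used in the same way in \cite{LZ19,LTZ23}. Finally, one can compute
equivariant K-stability \cite{Del20} and apply the theorem of Datar and Székelyhidi
\cite{DS16}.

Our method is as follows. We keep the continuity method and the reduction to metrics
invariant under a maximal compact subgroup $K\times K$. The reduction rests on a
formula from \cite{Del17}, in which $J(x)=\prod_{\alpha\in\Phi^+}\sinh^2\ip{\alpha}{x}$
and $dg$ is a Haar volume form. We derive it from the singular values of one
$2\times2$ matrix, in place of the Baker-Campbell-Hausdorff expansions of
\cite{Del17}.

\begin{propb}[Delcroix]
Let $n=\dim G$. There is a constant $c>0$ with the following property. If $\varphi$ is
a smooth $K\times K$-invariant real function on $G$ and $u(x)=\varphi(\exp x)$, then at
the point $\exp x$, for $x$ in the open positive chamber,
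\[
(\ddb\varphi)^n=c\,\det(D^2u(x))\,\frac{\pi(\nabla u(x))}{J(x)}\,dg .
\]
\end{propb}

The volume form of the solution at time $t$ then becomes a probability measure $\mu$ on
the chamber, and it is enough to bound $\int|x|\,d\mu$. Let $m$ be the barycenter of
$\mu$, let $b=2\,\bDH(P^+)$, and let $v$ be the support function of $2P^+$ on the
chamber. Integrating by parts against the radial vector field, we obtain
\begin{equation}\label{main}
t\kappa\int|x-m|\,d\mu+t\ip{b-4\rho}{m}+(1-t)\bigl(v(m)-\ip{4\rho}{m}\bigr)\leq C,
\end{equation}
with $\kappa>0$ and $C$ independent of $t$. Under the condition of Theorem~A the three
terms are nonnegative, and the required bound follows in a few lines. We need no
comparison principle, no uniform estimates near the walls, no limiting direction and no
energy functional.

Inequality \eqref{main} also yields Delcroix's formula for the greatest Ricci lower
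bound $R(X)$, the supremum of those $t$ for which some Kähler form
$\omega\in2\pi c_1(X)$ satisfies $\mathrm{Ric}(\omega)\geq t\omega$. The toric case is
due to Li \cite{Li11}.

\begin{thmc}[Delcroix]
For every Fano compactification $X$ of $G$,
\[
R(X)=\sup\left\{t\in(0,1)~;~\frac{2\rho-t\,\bDH(P^+)}{1-t}\in P^+-\Xi\right\}.
\]
\end{thmc}

The ingredients of \eqref{main} have antecedents. The radial integration by parts is
classical for log-concave densities. A Legendre dual form of it was used by Donaldson
\cite{Don05} to get integral bounds for Abreu's equation, and the quantity that it
controls at $t=1$ is the linear part of the K-energy in \cite{LZZ18}. The first term of
\eqref{main} comes from Santambrogio's lower bound for the maximal correlation of two
measures \cite[Proposition 3.2]{San16}, which belongs to the theory of moment measures
of Cordero-Erausquin and Klartag \cite{CK15}. We include a short proof of the case that
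we need. The sum of the other two terms, as a function of $m$, is the function through
which the criterion is stated in \cite{DH21}. Our contribution is to combine these
facts into a direct a priori estimate. The necessity of the condition and the upper
bound on $R(X)$ already had short proofs in \cite{Del17}, and we follow them.

We quote only general results that the original proof also uses: the $KAK$ integration
formula, the construction of the polytope, Matsushima's theorem, and the standard facts
on the continuity method. They are stated below.

Proposition~B is proved in Section~\ref{sec_MA}, and Section~\ref{sec_pot} collects the
properties of convex potentials. Section~\ref{sec_red} reduces the problem to the first
moment of $\mu$, and Section~\ref{sec_est} proves \eqref{main}. Theorems~A and~C are
deduced in Section~\ref{sec_end}.

\section*{Notations}

Fix a maximal torus $T$ of $G$, of dimension $r$, and a maximal compact subgroup $K$
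such that $S=K\cap T$ is the maximal compact subgroup of $T$. Lie algebras are denoted
by gothic letters, and $\fa=i\mathfrak{s}$. Let $\Phi\supset\Phi^+$ be the root system
and $W$ the Weyl group, so that $n=r+2\,\mathrm{Card}(\Phi^+)$. We identify $\fa$ with
its dual by a $W$-invariant scalar product. A character $\chi$ of $T$ is then a vector
of $\fa$, with $\chi(\exp x)=e^{\ip{\chi}{x}}$.

The roots span a subspace $\fa_{ss}$, whose orthogonal complement $\fa_c$ is the
central part of $\fa$. The open positive chamber is $\fa^+$. The elements of $\Xi$ are
the sums $\sum_{\alpha\in\Phi^+}c_\alpha\alpha$ with all $c_\alpha>0$. If $G$ is a
torus, then $\fa^+=\fa$ and $\Xi=\{0\}$.

Since $\det\mathrm{Ad}=1$, the bundle $-K_G$ has a nonzero $G\times G$-invariant section
$s$. We take $dg=i^{n^2}s^{-1}\wedge\overline{s^{-1}}$. Each $g\in G$ lies in
$K\exp(x)K$ for a unique $x\in\overline{\fa^+}$. The \emph{radial part} of a measure on
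$G$ is its image under $g\mapsto x$. The $KAK$ integration formula
\cite[Proposition 5.28]{Kna86} states that the radial part of $dg$ is a positive
constant multiple of $J(x)\,dx$.

\section{The Monge-Ampère operator on $G$}\label{sec_MA}

\begin{proof}[Proof of Proposition~B]
Identify the tangent space at $\exp x$ with $\fg$ by right translation, and let $H$ be
the complex Hessian of $\varphi$ at that point. It is the hermitian form
\[
H(\xi)=\frac{\partial^2}{\partial z\,\partial\overline z}\Big|_{z=0}
\varphi(\exp(z\xi)\exp x),\qquad \xi\in\fg .
\]
As $dg$ is right invariant, $(\ddb\varphi)^n/dg$ is a constant times the determinant of
$H$ in a fixed basis of $\fg$. Conjugation by $S$ fixes $\exp x$ and preserves
$\varphi$, so $H$ is $\mathrm{Ad}(S)$-invariant. The summands of
$\fg=\mathfrak t\oplus\bigoplus_{\alpha\in\Phi}\fg_\alpha$ carry distinct characters of
$S$, hence they are $H$-orthogonal. For $y,y'\in\fa$ we have
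$\varphi(\exp(x+y+iy'))=u(x+y)$, so the matrix of $H|_{\mathfrak t}$ in a basis of $\fa$
is $\frac14D^2u(x)$.

Now let $\alpha\in\Phi$ and $\alpha^\vee=2\alpha/|\alpha|^2$. The root homomorphism
$\mathrm{SL}_2(\mathbb C)\to G$ can be chosen to map $\mathrm{SU}(2)$ into $K$, the matrix
$\mathrm{diag}(e^a,e^{-a})$ to $\exp(a\alpha^\vee)$, and
$\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ to $\exp(ze_\alpha)$, where
$e_\alpha$ spans $\fg_\alpha$. Write $x=a\alpha^\vee+x'$ with $2a=\ip{\alpha}{x}\neq0$.
Then $\ip{\alpha}{x'}=0$, so $\exp x'$ commutes with the image of
$\mathrm{SL}_2(\mathbb C)$. The singular value decomposition gives
\[
\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}e^a&0\\0&e^{-a}\end{pmatrix}
\in\mathrm{SU}(2)\begin{pmatrix}e^{a'}&0\\0&e^{-a'}\end{pmatrix}\mathrm{SU}(2),
\]
with $a'$ of the same sign as $a$. Hence
$\varphi(\exp(ze_\alpha)\exp x)=u(x+(a'-a)\alpha^\vee)$. Comparing Hilbert-Schmidt norms,
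we get $2\cosh2a'=2\cosh2a+|z|^2e^{-2a}$, so that
$a'-a=|z|^2e^{-2a}/(4\sinh2a)+O(|z|^4)$. Therefore
\[
H(e_\alpha)=\frac{e^{-\ip{\alpha}{x}}\ip{\alpha^\vee}{\nabla u(x)}}{4\sinh\ip{\alpha}{x}},
\qquad
H(e_\alpha)H(e_{-\alpha})=\frac{\ip{\alpha^\vee}{\nabla u(x)}^2}{16\sinh^2\ip{\alpha}{x}} .
\]
The product over $\alpha\in\Phi^+$ gives the formula.
\end{proof}

\section{Convex potentials on Fano compactifications}\label{sec_pot}

Let $X$ be a Fano compactification of $G$. The closure $Z$ of $T$ in $X$ is a toric
manifold, polarized by $-K_X|_Z$ \cite[Section 2]{AB04}. Its polytope $P\subset\fa$ is
$W$-invariant, and $P^+=P\cap\overline{\fa^+}$ by definition. Thus $P$ is a lattice
polytope of dimension $r$, and the sections $\chi s$, for the characters $\chi\in P$,
extend to $Z$ and generate $-K_X|_Z$. (The opposite sign convention replaces $P^+$ by
$-w_0P^+$, where $w_0$ is the longest element of $W$. This does not affect the theorems,
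since the isometry $-w_0$ permutes $\Phi^+$.) Set
\[
v(x)=\max_{p\in2P}\ip{p}{x},\qquad d=\max_{p\in2P}|p| .
\]

Let $h$ be a smooth, positively curved, $K\times K$-invariant metric on $-K_X$, and put
$\varphi=-\ln|s|_h^2$ on $G$. The curvature form of $h$ restricts to $\ddb\varphi$. Like
any metric on $-K_X$, $h$ defines a smooth volume form $dV_h$ on $X$, which restricts to
$e^{-\varphi}dg$. The $W$-invariant function $u(x)=\varphi(\exp x)$ on $\fa$ is called
the \emph{convex potential} of $h$. The next two lemmas are well known.

\begin{lem}\label{pot}
The Hessian $D^2u$ is positive definite, and $u-v$ is bounded. The gradient $\nabla u$ is
a diffeomorphism from $\fa$ onto $\mathrm{Int}(2P)$, and it maps $\fa^+$ onto
$\mathrm{Int}(2P^+)$. In particular, $|\nabla u|\leq d$ and $u\leq u(0)+v$.
\end{lem}

\begin{proof}
We have $D^2u>0$ because $\ddb\varphi$ is positive on $T$. The function
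$\sum_{\chi\in P}|\chi s|_h^2$ is continuous and positive on the compact space $Z$, and
its value at $\exp x$ is $e^{-u(x)}\sum_{\chi\in P}e^{2\ip{\chi}{x}}$. So $u-v$ is
bounded. By convexity, $\ip{\nabla u(x)}{\xi}\leq v(\xi)$ for all $x$ and $\xi$. Thus the
injective local diffeomorphism $\nabla u$ takes its values in $2P$, hence in
$\mathrm{Int}(2P)$. It attains each $p\in\mathrm{Int}(2P)$, because $u-\ip{p}{\cdot}$
tends to $+\infty$ at infinity and so has a minimum. Finally, $u$ is strictly convex and
invariant under the reflection in each root $\alpha$, so $\ip{\alpha}{\nabla u(x)}$ has
the same sign as $\ip{\alpha}{x}$.
\end{proof}

\begin{lem}\label{fano}
There is $\epsilon>0$ such that $v(x)-\ip{4\rho}{x}\geq\epsilon|x|$ on
$\overline{\fa^+}$.
\end{lem}

\begin{proof}
On $\fa^+$ we have
\begin{equation}\label{gradJ}
\nabla\ln J=4\rho+\sum_{\alpha\in\Phi^+}f_\alpha\,\alpha,\qquad
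f_\alpha(x)=2\coth\ip{\alpha}{x}-2=\frac{4}{e^{2\ip{\alpha}{x}}-1}>0 .
\end{equation}
Suppose that $v(\xi)\leq\ip{4\rho}{\xi}$ for some nonzero $\xi\in\overline{\fa^+}$. Then
$\ip{\nabla\ln J-\nabla u}{\xi}\geq0$, so the positive function $e^{-u}J$ on $\fa^+$ is
nondecreasing in the direction $\xi$, and its integral is infinite. But this integral is
a constant multiple of $\int_XdV_h<\infty$. Hence there is no such $\xi$, and the lemma
follows by compactness and homogeneity.
\end{proof}

\section{Reduction to a first moment}\label{sec_red}

\subsection{The continuity method}

Fix a metric $h_0$ as above, with curvature form $\omega_0$ and convex potential $u_0$.
Scale it so that $\int_XdV_{h_0}=\int_X\omega_0^n$. For $0\leq t\leq1$, consider the
equation
\begin{equation}\label{cont}
\omega_\psi^n=e^{-t\psi}\,dV_{h_0},\qquad\omega_\psi=\omega_0+\ddb\psi>0 .
\end{equation}
At $t=1$ it is the Kähler-Einstein equation. Let $\tau$ be the supremum of the
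$t\in[0,1)$ for which it has a smooth solution. The following facts hold on any Fano
manifold.

\begin{thm}\label{classical}
\mbox{}
\begin{enumerate}
\item We have $\tau>0$, and for $0<t<\tau$ equation \eqref{cont} has a unique solution
$\psi_t$ \cite{Yau78,Aub84,BM87}.
\item If $\sup_X\psi_t$ is bounded above for $\tau/2\leq t<\tau$, then $\tau=1$ and $X$
is Kähler-Einstein \cite{Yau78,Aub84,Siu88,Tia87}.
\item We have $\tau=R(X)$ \cite{Sze11}.
\end{enumerate}
\end{thm}

In the second point, an upper bound suffices by the Harnack inequality of Siu and Tian.
The third point is used only for Theorem~C. By uniqueness, $\psi_t$ is
$K\times K$-invariant.

\subsection{The measure $\mu$}

Until the end of Section~\ref{sec_est}, $\psi$ is a $K\times K$-invariant solution of
\eqref{cont} at some $t\in(0,1]$. Let $u$ be the convex potential of $h_0e^{-\psi}$, so
that $(u-u_0)(x)=\psi(\exp x)$. Then $w=tu+(1-t)u_0$ is the convex potential of
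$h_0e^{-t\psi}$.

Let $\mu$ be the radial part of the probability measure
$\omega_\psi^n/\int_X\omega_\psi^n$. Let $\lambda$ be the probability measure on $2P^+$
proportional to $\pi(p)\,dp$. Its barycenter is $b=2\,\bDH(P^+)$, so the condition of
Theorem~A reads $b\in4\rho+\Xi$.

\begin{prop}\label{mu}
The measure $\mu$ is proportional to $e^{-w}J\,dx$ on $\fa^+$, and its image under
$\nabla u$ is $\lambda$. In particular, $\int\nabla u\,d\mu=b$.
\end{prop}

\begin{proof}
The $KAK$ formula, applied to the right side of \eqref{cont}, gives the first claim.
Applied to the left side, together with Proposition~B, it shows that $\mu$ is also
proportional to $\pi(\nabla u)\det(D^2u)\,dx$. By Lemma~\ref{pot} we may substitute
$p=\nabla u(x)$, which gives the second claim.
\end{proof}

Since $J\leq e^{\ip{4\rho}{x}}$ on $\fa^+$ and $w-v$ is bounded, Lemma~\ref{fano} shows
that the density of $\mu$ is $O(e^{-\epsilon|x|})$. We need no uniformity in $t$ here.
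In particular, we can define
\[
m=\int x\,d\mu\in\overline{\fa^+},\qquad\sigma=\int|x-m|\,d\mu .
\]
We also fix a constant $C_0\geq0$ such that $u_0\geq u_0(0)+v-C_0$.

\begin{lem}\label{sup}
We have $\sup_X\psi\leq C_0+2d\,(\sigma+|m|)$.
\end{lem}

\begin{proof}
By \eqref{cont}, $\int_Xe^{t\psi}\omega_\psi^n=\int_X\omega_\psi^n$. Jensen's inequality
then gives $\int(u-u_0)\,d\mu\leq0$. As $u-u_0$ is $2d$-Lipschitz,
\[
u(0)-u_0(0)\leq2d\int|x|\,d\mu\leq2d\,(\sigma+|m|).
\]
On the other hand, $u\leq u(0)+v$, so $u-u_0\leq u(0)-u_0(0)+C_0$ on $\fa$. This bounds
$\psi$ on $G$, which is dense in $X$.
\end{proof}

\section{Estimates on $\mu$}\label{sec_est}

\subsection{Two integrations by parts}

\begin{prop}\label{ibp}
We have
\begin{gather}
tb+(1-t)\int\nabla u_0\,d\mu\in4\rho+\Xi,\label{transl}\\
\int\ip{x}{\nabla w}\,d\mu\leq n+\ip{4\rho}{m}.\label{radial}
\end{gather}
\end{prop}

\begin{proof}
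The function $F=e^{-w}J$ is smooth on $\fa$ and vanishes on the walls. On $\fa^+$, the
functions $F$, $f_\alpha F$ and $\nabla F$ are $O(e^{-\epsilon|x|})$, as one sees by
bounding each factor $\sinh$ or $\cosh$ by the exponential. The divergence theorem thus
gives $\int_{\fa^+}\nabla F\,dx=0$ and $\int_{\fa^+}\mathrm{div}(Fx)\,dx=0$. By
\eqref{gradJ}, these identities read
\begin{align*}
\int\nabla w\,d\mu&=4\rho+\sum_{\alpha\in\Phi^+}\Bigl(\int f_\alpha\,d\mu\Bigr)\alpha,\\
\int\ip{x}{\nabla w}\,d\mu&=r+\ip{4\rho}{m}+\sum_{\alpha\in\Phi^+}\int\ip{\alpha}{x}f_\alpha\,d\mu .
\end{align*}
The first gives \eqref{transl}, because $f_\alpha>0$ and $\int\nabla u\,d\mu=b$. The
second gives \eqref{radial}, because $\ip{\alpha}{x}f_\alpha\leq2$ and
$r+2\,\mathrm{Card}(\Phi^+)=n$.
\end{proof}

\subsection{A correlation inequality}

Up to the value of the constant, the next lemma is a case of
\cite[Proposition 3.2]{San16}.

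\begin{lem}\label{corr}
There is $\kappa>0$, depending only on the polytope and the roots, such that
\[
\int\ip{x}{\nabla u}\,d\mu\geq\ip{b}{m}+\kappa\sigma .
\]
\end{lem}

\begin{proof}
By convexity, $D(x,y)=u(x)-u(y)-\ip{x-y}{\nabla u(y)}$ is nonnegative. Its integral is
\[
A:=\iint D(x,y)\,d\mu(x)\,d\mu(y)=\int\ip{y}{\nabla u(y)}\,d\mu(y)-\ip{b}{m}.
\]
Consider the vector valued function
\[
N(x)=\int D(x,y)\,(\nabla u(y)-b)\,d\mu(y).
\]
Since $D\geq0$ and $|\nabla u-b|\leq2d$, we have $\int|N|\,d\mu\leq2dA$. Since
$\nabla u-b$ has mean zero, the term $u(x)$ of $D$ does not contribute to $N$. By
Proposition~\ref{mu}, it follows that
\[
N(x)=N(0)-Qx,\qquad\text{where}\quad Qx=\int\ip{x}{p-b}\,(p-b)\,d\lambda(p).
\]
The operator $Q$ is the covariance of $\lambda$. Its least eigenvalue $q$ is positive,
because $\lambda$ is not carried by an affine hyperplane. Hence
\[
q\sigma\leq\int|Q(x-m)|\,d\mu=\int\Bigl|N-\int N\,d\mu\Bigr|\,d\mu\leq4dA,
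\]
and we take $\kappa=q/(4d)$.
\end{proof}

\subsection{The main inequality}

For $x\in\overline{\fa^+}$, set
\[
\ell_t(x)=t\ip{b}{x}+(1-t)v(x)-\ip{4\rho}{x}.
\]
This is an affine function of $t$, and $\ell_0(x)\geq\epsilon|x|$ by Lemma~\ref{fano}.
We can now prove \eqref{main}.

\begin{prop}\label{key}
We have $t\kappa\sigma+\ell_t(m)\leq n+C_0$.
\end{prop}

\begin{proof}
By convexity, $\ip{x}{\nabla u_0(x)}\geq u_0(x)-u_0(0)\geq v(x)-C_0$. Jensen's inequality
for $v$ then gives
\begin{equation}\label{ref}
\int\ip{x}{\nabla u_0}\,d\mu\geq v(m)-C_0 .
\end{equation}
Insert \eqref{ref} and Lemma~\ref{corr} in \eqref{radial}, using $w=tu+(1-t)u_0$.
\end{proof}

\section{Obstruction, existence, and the value of $R(X)$}\label{sec_end}

\subsection{Necessary condition}

\begin{prop}\label{nec}
If $X$ is Kähler-Einstein, then $b\in4\rho+\Xi$.
\end{prop}

\begin{proof}
By Matsushima's theorem \cite{Mat57}, the elements of $\mathrm{Aut}^0(X)$ that preserve a
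Kähler-Einstein metric form a maximal compact subgroup. Some conjugate of this subgroup
contains the image of $K\times K$, so there is a $K\times K$-invariant Kähler-Einstein
metric. It provides an invariant solution of \eqref{cont} at $t=1$, and the claim is
\eqref{transl} for this solution.
\end{proof}

\subsection{Sufficient condition}

\begin{thm}\label{suff}
If $b\in4\rho+\Xi$, then $X$ is Kähler-Einstein.
\end{thm}

\begin{proof}
Take $\psi=\psi_t$ with $\tau/2\leq t<\tau$. By Theorem~\ref{classical} and
Lemma~\ref{sup}, it is enough to bound $\sigma$ and $|m|$ independently of $t$. Write
$m=m_{ss}+m_c$ along $\fa=\fa_{ss}\oplus\fa_c$.

By hypothesis, $b-4\rho=\sum_{\alpha\in\Phi^+}c_\alpha\alpha$ with all $c_\alpha>0$. The
function $\sum c_\alpha|\ip{\alpha}{\cdot}|$ is a norm on $\fa_{ss}$, and
$m\in\overline{\fa^+}$. So there is $\delta>0$, independent of $t$, such that
\[
\ell_1(m)=\sum_{\alpha\in\Phi^+}c_\alpha|\ip{\alpha}{m_{ss}}|\geq\delta|m_{ss}| .
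\]
As $\ell_t=t\ell_1+(1-t)\ell_0\geq t\ell_1$, Proposition~\ref{key} gives
\[
\kappa\sigma+\delta|m_{ss}|\leq2(n+C_0)/\tau .
\]
This finishes the proof when $G$ is semisimple.

In general, $m_c$ is orthogonal to all the roots, hence to $\rho$, $\Xi$ and $b$. Pairing
\eqref{transl} with $m_c$ and dividing by $1-t>0$, we get
$\int\ip{m_c}{\nabla u_0}\,d\mu=0$. Since $\ip{\rho}{m}\geq0$, Lemma~\ref{fano} and
\eqref{ref} now give
\[
\epsilon|m|\leq v(m)\leq C_0+\int\ip{x-m_c}{\nabla u_0}\,d\mu
\leq C_0+d\,(\sigma+|m_{ss}|),
\]
and the right side has already been bounded.
\end{proof}

Proposition~\ref{nec} and Theorem~\ref{suff} together prove Theorem~A.

\subsection{The greatest Ricci lower bound}

\begin{proof}[Proof of Theorem~C]
Let $E$ be the set in the statement. A number $t\in(0,1)$ lies in $E$ exactly when
$tb+(1-t)p\in4\rho+\Xi$ for some $p\in2P^+$. Since $\int\nabla u_0\,d\mu\in2P^+$,
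relation \eqref{transl} shows that $(0,\tau)\subset E$.

Suppose that $E$ contains some $\theta>\tau$. The elements of $\Xi$ pair nonnegatively
with $\overline{\fa^+}$, and $\ip{p}{\cdot}\leq v$ for $p\in2P^+$, so $\ell_\theta\geq0$.
For $\tau/2\leq t<\tau$ we then have
\[
\ell_t(m)=\Bigl(1-\frac t\theta\Bigr)\ell_0(m)+\frac t\theta\,\ell_\theta(m)
\geq\Bigl(1-\frac\tau\theta\Bigr)\epsilon|m| .
\]
Proposition~\ref{key} thus bounds $\sigma$ and $|m|$. By Lemma~\ref{sup} and
Theorem~\ref{classical} we get $\tau=1$, which contradicts $\tau<\theta<1$. Hence
$\sup E=\tau=R(X)$.
\end{proof}

\begin{thebibliography}{LZZ18}

\bibitem[AB04]{AB04} V.~Alexeev and M.~Brion, Stable reductive varieties II: projective
case, \emph{Adv. Math.} 184 (2004).

\bibitem[Aub84]{Aub84} T.~Aubin, Réduction du cas positif de l'équation de Monge-Ampère
sur les variétés kählériennes compactes à la démonstration d'une inégalité,
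\emph{J. Funct. Anal.} 57 (1984).

\bibitem[BM87]{BM87} S.~Bando and T.~Mabuchi, Uniqueness of Einstein Kähler metrics
modulo connected group actions, in \emph{Algebraic Geometry, Sendai 1985}, Adv. Stud.
Pure Math. 10 (1987).

\bibitem[CK15]{CK15} D.~Cordero-Erausquin and B.~Klartag, Moment measures,
\emph{J. Funct. Anal.} 268 (2015); arXiv:1304.0630.

\bibitem[DS16]{DS16} V.~Datar and G.~Székelyhidi, Kähler-Einstein metrics along the
smooth continuity method, \emph{Geom. Funct. Anal.} 26 (2016).

\bibitem[Del17]{Del17} T.~Delcroix, Kähler-Einstein metrics on group compactifications,
\emph{Geom. Funct. Anal.} 27 (2017); arXiv:1510.07384.

\bibitem[Del20]{Del20} T.~Delcroix, K-stability of Fano spherical varieties,
\emph{Ann. Sci. Éc. Norm. Supér.} 53 (2020).

\bibitem[DH21]{DH21} T.~Delcroix and J.~Hultgren, Coupled complex Monge-Ampère equations
on Fano horosymmetric manifolds, \emph{J. Math. Pures Appl.} 153 (2021);
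arXiv:1812.07218.

\bibitem[Don05]{Don05} S.~K.~Donaldson, Interior estimates for solutions of Abreu's
equation, \emph{Collect. Math.} 56 (2005).

\bibitem[Kna86]{Kna86} A.~W.~Knapp, \emph{Representation Theory of Semisimple Groups},
Princeton University Press, 1986.

\bibitem[Li11]{Li11} C.~Li, Greatest lower bounds on Ricci curvature for toric Fano
manifolds, \emph{Adv. Math.} 226 (2011).

\bibitem[LTZ23]{LTZ23} Y.~Li, G.~Tian and X.~Zhu, Singular Kähler-Einstein metrics on
$\mathbb Q$-Fano compactifications of Lie groups, \emph{Math. Eng.} 5 (2023);
arXiv:2001.11320.

\bibitem[LZ19]{LZ19} Y.~Li and B.~Zhou, Mabuchi metrics and properness of the modified
Ding functional, \emph{Pacific J. Math.} 302 (2019); arXiv:1709.03029.

\bibitem[LZZ18]{LZZ18} Y.~Li, B.~Zhou and X.~Zhu, K-energy on polarized
compactifications of Lie groups, \emph{J. Funct. Anal.} 275 (2018); arXiv:1701.00306.

\bibitem[Mat57]{Mat57} Y.~Matsushima, Sur la structure du groupe d'homéomorphismes
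analytiques d'une certaine variété kählérienne, \emph{Nagoya Math. J.} 11 (1957).

\bibitem[San16]{San16} F.~Santambrogio, Dealing with moment measures via entropy and
optimal transport, \emph{J. Funct. Anal.} 271 (2016); arXiv:1507.04187.

\bibitem[Siu88]{Siu88} Y.-T.~Siu, The existence of Kähler-Einstein metrics on manifolds
with positive anticanonical line bundle and a suitable finite symmetry group,
\emph{Ann. of Math.} 127 (1988).

\bibitem[Szé11]{Sze11} G.~Székelyhidi, Greatest lower bounds on the Ricci curvature of
Fano manifolds, \emph{Compos. Math.} 147 (2011).

\bibitem[Tia87]{Tia87} G.~Tian, On Kähler-Einstein metrics on certain Kähler manifolds
with $C_1(M)>0$, \emph{Invent. Math.} 89 (1987).

\bibitem[WZ04]{WZ04} X.-J.~Wang and X.~Zhu, Kähler-Ricci solitons on toric manifolds with
positive first Chern class, \emph{Adv. Math.} 188 (2004).

\bibitem[Yau78]{Yau78} S.-T.~Yau, On the Ricci curvature of a compact Kähler manifold and
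the complex Monge-Ampère equation I, \emph{Comm. Pure Appl. Math.} 31 (1978).

\end{thebibliography}

\end{document}
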